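\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\heat}{\left(\frac{\de}{\de t}-\Delta\right)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Singularity types of the K\"ahler-Ricci flow]{A short proof of the classification of infinite time singularities of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tosatti and Y.G. Zhang which decides, in almost all cases, whether the K\"ahler-Ricci flow on a compact K\"ahler manifold with semiample canonical bundle is of type IIb or type III. The type IIb statements follow by integrating curvature over a curve or a fiber. The type III statements all follow from one maximum principle argument, in charts where the reference metrics are merely quasi-isometric to the Euclidean metric. No semi-flat forms, pluripotential estimates or convergence theorems for the flow are needed.
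\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to simplify the proof of the classification of infinite time singularities of the K\"ahler-Ricci flow obtained by Tosatti and Y.G. Zhang \cite[Theorems 1.5 and 1.6]{TZ}.

We begin with the setup. Let $(X,\omega_X)$ be a compact connected K\"ahler $n$-manifold with $K_X$ nef. By \cite{TiZ}, the flow
\begin{equation}\label{krf}
\frac{\de}{\de s}\ti{\omega}=-\Ric(\ti{\omega}),\quad \ti{\omega}(0)=\omega_X,
\end{equation}
has a solution for all $s\geq 0$. It is of {\em type III} if $s|\Rm(\ti{\omega}(s))|$ is bounded on $X\times[0,\infty)$, and of {\em type IIb} otherwise. The metrics $\omega(t)=e^{-t}\ti{\omega}(e^t-1)$ solve the normalized flow
\begin{equation}\label{nkrf}
\frac{\de}{\de t}\omega=-\Ric(\omega)-\omega,\quad \omega(0)=\omega_X,
\end{equation}
and type III means that their curvature is uniformly bounded.

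Suppose that $K_X$ is semiample. For suitable $\ell$, the sections of $K_X^\ell$ define the Iitaka fibration $\pi:X\to B\subset\mathbb{CP}^N$, which has connected fibers and whose image $B$ is a normal variety of dimension $\kappa(X)$. Let $S'\subset B$ consist of the singular points of $B$ and the critical values of $\pi$, and put $S=\pi^{-1}(S')$. The fibers $X_y=\pi^{-1}(y)$ with $y\notin S'$ are called smooth. A {\em finite quotient of a torus} is a manifold with a finite unramified covering by a complex torus. Either all the smooth fibers have this property or none does (see Lemma \ref{chern}).

\begin{theorem}[Tosatti-Zhang]\label{main}
If $K_X$ is semiample, then for every initial metric $\omega_X$ the type of the flow \eqref{krf} is given as follows.
\begin{itemize}
\item If $\kappa(X)=0$, it is III when $X$ is a finite quotient of a torus, and IIb otherwise.
\item If $\kappa(X)=n$, it is III when $K_X$ is ample, and IIb otherwise.
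\item If $0<\kappa(X)<n$, it is IIb when the smooth fibers are not finite quotients of tori, and III when they are and $S=\emptyset$.
\end{itemize}
\end{theorem}

The same method settles the remaining case in dimension $2$.

\begin{theorem}[Tosatti-Zhang]\label{surfaces}
On a minimal K\"ahler surface with $\kappa(X)=1$, the flow \eqref{krf} is of type III exactly when every singular fiber of the elliptic fibration is a multiple of a smooth elliptic curve.
\end{theorem}

We now recall the earlier proofs. In \cite{TZ}, the case $\kappa(X)=0$ uses Cao's convergence theorem \cite{Ca}, and the case of big but not ample $K_X$ uses rational curves supplied by Kawamata \cite{Ka}. For non-flat fibers, the blowup limits of the flow are identified with the help of \cite{ST2,TWY}. For flat fibers, the proof combines the collapsing estimate of Fong-Zhang \cite{FZ} with the semi-flat forms and the $\de\overline{\de}$-lemma up to translation of \cite{GTZ,HT}; see also \cite[\S 5.14]{To}.

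Guo \cite{Gu} later treated the big case analytically. Y.S. Zhang \cite{Zh1} gave simple proofs for $\kappa(X)=0$, for $\kappa(X)=n$ and for products, starting from the uniform bounds of \cite{ST2,ZZ} on the potential and its time derivative; in the non-ample case these bounds rest on pluripotential theory. He also showed that the type is independent of $\omega_X$, which Wondo and Z. Zhang \cite{WZ} extended to nef $K_X$. Recently Y.S. Zhang \cite{Zh2} completed the classification for projective $X$ and for threefolds, quoting Theorem \ref{main} for the type III direction.

Our proof rests on an estimate for the second Chern form (Lemma \ref{chern}) and on two criteria. The first extends \cite[Proposition 1.4]{TZ}, which is the case of rational curves. Its second alternative lets us replace Kawamata's theorem by Kodaira's lemma.

\begin{proposition}\label{crit2}
Let $K_X$ be nef, and let $\Gamma\subset X$ be an irreducible curve with $K_X\cdot\Gamma=0$. If $\Gamma$ is rational, or if $D\cdot \Gamma<0$ for some effective divisor $D$, then the flow \eqref{krf} is of type IIb.
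\end{proposition}

The second criterion is the main point of the paper. Let $\mathbb{D}\subset\mathbb{C}^n$ be the closed unit ball, with coordinate $\zeta$, and let $\omega_E=\ddbar|\zeta|^2$.

\begin{proposition}\label{crit3}
Let $\chi$ be a smooth closed semipositive $(1,1)$-form of constant rank on $X$, cohomologous to $-\Ric(\omega_X)$. Suppose there is a constant $C_0$ such that for every $x\in X$ and $T\geq 0$ there is a local biholomorphism $P$ from a neighborhood of $\mathbb{D}$ to $X$ with $P(0)=x$ and
\begin{equation}\label{charts}
C_0^{-1}\omega_E\leq P^*(\chi+e^{-T}\omega_X)\leq C_0\,\omega_E\quad\text{on }\mathbb{D}.
\end{equation}
Then the flow \eqref{krf} is of type III.
\end{proposition}

The maps $P$ need not be injective, and \eqref{charts} involves no derivatives of the metric. On a torus fibration it can therefore be checked for an arbitrary $\omega_X$, using nothing but periodicity. This is why semi-flat forms are not needed.

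Several ideas below come from earlier work. The use of curvature integrals in Section \ref{lower} is closest to \cite[Propositions 2.1 and 2.2]{Zh2}, where type III is shown to force numerical flatness of $T_X$ on the fibers and, by Chern-Weil theory, the vanishing of $c_k(X)$ for $k>\kappa(X)$. Our Lemmas \ref{chern} and \ref{degree} are elementary fiberwise versions of these facts. Differentiating a section along a subvariety is a familiar device in algebraic geometry \cite{EKL}, and has an analytic counterpart in \cite{De}. Non-injective charts are the quasi-coordinates of \cite{CY,TY}, and the dilation of torus fibers comes from \cite{GTZ}. The quantities to which we apply the maximum principle are the usual ones \cite{Ya,Ya2,ST}, also used in \cite{Zh1,WZ} with a background of bounded curvature. Here the background is the flat metric of a chart chosen at the maximum point. The fiberwise higher-order estimates and blowup limits of \cite{TZ} are separate results, which we neither use nor reprove.

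Section \ref{lower} contains the lower bounds for the curvature and Section \ref{upper} the upper bounds. The two theorems are deduced in Section \ref{class}.

\section{Lower bounds along the fibers}\label{lower}

In this section we work with the unnormalized flow. Since
\begin{equation}\label{coh}
[\ti{\omega}(s)]=[\omega_X]-s[\Ric(\omega_X)],
\end{equation}
the class of $\ti{\omega}(s)$ is constant on any subvariety on which $c_1(X)$ vanishes. In each case we will bound $\sup_X|\Rm(\ti{\omega}(s))|$ from below by a positive constant independent of $s$, which implies type IIb.

We use the following standard consequence of Yau's theorem \cite{Ya}; see \cite[IV.4]{Kb}. If $(F,\alpha)$ is a compact K\"ahler manifold of dimension $r\geq 2$ with $c_1(F)=0$ in $H^2(F,\mathbb{R})$, then
\begin{equation}\label{yau}
\int_F c_2(F)\wedge\alpha^{r-2}\geq 0,
\end{equation}
with equality if and only if $F$ is a finite quotient of a torus. Indeed, the integral is a positive multiple of the squared $L^2$ norm of the curvature of the Ricci-flat metric in $[\alpha]$, and flat manifolds are covered by tori by Bieberbach's theorem.

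\begin{lemma}\label{chern}
Let $K_X$ be semiample with $\kappa(X)<n$. If one smooth fiber is a finite quotient of a torus, then so are all the others. If none is, the flow is of type IIb.
\end{lemma}

\begin{proof}
Let $F=X_y$ be a smooth fiber and $r=\dim F$. The normal bundle of $F$ is trivial, so $c_i(F)=c_i(X)|_F$, and in particular $c_1(F)=0$ in real cohomology. If $r=1$, then $F$ is an elliptic curve and there is nothing to prove. If $r\geq 2$, put
$$\gamma=\int_F c_2(X)\wedge\omega_X^{r-2}.$$
The smooth fibers are homologous, so $\gamma$ does not depend on $y$. By \eqref{yau}, it vanishes if $F$ is a finite quotient of a torus and is positive otherwise. This proves the first claim.

Now represent $c_2(X)$ by the second Chern form of $\ti{\omega}=\ti{\omega}(s)$, which is a universal quadratic expression in the curvature. Using \eqref{coh} on both sides,
$$\gamma=\int_F c_2(X,\ti{\omega})\wedge\ti{\omega}^{r-2}\leq C_n\sup_F|\Rm(\ti{\omega})|^2\int_F\ti{\omega}^r=C_n\sup_F|\Rm(\ti{\omega})|^2\int_F\omega_X^r.$$
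When $\gamma>0$ this is the required lower bound.
\end{proof}

\begin{lemma}\label{degree}
Let $K_X$ be nef, and let $f:\Sigma\to X$ be a nonconstant holomorphic map from a compact Riemann surface with $\deg f^*K_X=0$. Let $E$ be a tensor power of $T_X$ or $T_X^*$, and $L$ a line bundle of negative degree on $\Sigma$. If $f^*E\otimes L$ has a holomorphic section $\sigma\not\equiv 0$, then the flow is of type IIb.
\end{lemma}

\begin{proof}
Fix a Hermitian metric on $L$. Its curvature form $\Theta$ has $\int_\Sigma\Theta<0$. Give $E$ the metric induced by $\ti{\omega}=\ti{\omega}(s)$, and let $\Lambda=\sup_X|\Rm(\ti{\omega})|$. Away from the zeros of $\sigma$, the Bochner formula and the Cauchy-Schwarz inequality give
$$\ddbar\log|\sigma|^2\geq-\Theta-C\Lambda f^*\ti{\omega},$$
where $C$ depends only on $n$ and the tensor power. The zeros of $\sigma$ add positive point masses to the left hand side, so the inequality holds on $\Sigma$ in the sense of currents. Integrating it and using \eqref{coh}, we get
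$$C\Lambda\int_\Sigma f^*\omega_X\geq-\int_\Sigma\Theta>0.$$
Thus $\Lambda$ has a positive lower bound independent of $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit2}]
Let $f:\Sigma\to\Gamma$ be the normalization. If $\Sigma=\mathbb{CP}^1$, apply Lemma \ref{degree} to the section $df$ of $f^*T_X\otimes K_\Sigma$.

If $D\cdot\Gamma<0$, let $s_D$ be the section of $\mathcal{O}(D)$ defining $D$, and let $k$ be the least order of vanishing of $s_D$ at a point of $\Gamma$. In any local coordinates and trivialization, the derivatives of $s_D$ of order less than $k$ vanish along $\Gamma$. Hence its derivatives of order $k$ transform as a tensor along $\Gamma$, and define a holomorphic section of
$$f^*(T_X^*)^{\otimes k}\otimes f^*\mathcal{O}(D).$$
This section is not identically zero, by the choice of $k$. Since $f^*\mathcal{O}(D)$ has negative degree, Lemma \ref{degree} applies.
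\end{proof}

\section{Upper bounds in charts}\label{upper}

In this section we prove Proposition \ref{crit3} and construct the charts for torus fibrations. We write $\alpha\approx\beta$ if $C^{-1}\beta\leq\alpha\leq C\beta$. Here and below, $C$ denotes a constant independent of the point, the time and the chart.

The only regularity result we need is the standard interior estimate for the flow on a Euclidean ball.

\begin{lemma}[{\cite[Theorem 1.1]{SW}}]\label{interior}
Let $\eta(s)$, $0\leq s\leq s_0$, be K\"ahler metrics on $\mathbb{D}$ with $\de_s\eta=-\Ric(\eta)$ and $N^{-1}\omega_E\leq\eta\leq N\omega_E$, where $s_0>0$. Then $|\Rm(\eta(s_0))|$ is bounded at the origin by a constant depending only on $n,N,s_0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{crit3}]
Let $n-r$ be the rank of $\chi$, and choose a smooth volume form $\Omega$ with $\ddbar\log\Omega=\chi$. Put
$$\theta_t=(1-e^{-t})\chi+e^{-t}\omega_X.$$
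As usual, the solution of \eqref{nkrf} is $\omega=\theta_t+\ddbar\vp$, where
\begin{equation}\label{ma}
\dot{\vp}=\log\frac{e^{rt}\omega^n}{\Omega}-\vp,\quad\vp(0)=0.
\end{equation}
Since $0\leq\chi\leq C\omega_X$, we have $\theta_t\approx\chi+e^{-t}\omega_X$. Since $\chi$ has constant rank, this gives $e^{rt}\theta_t^n\approx\Omega$. Evaluating \eqref{ma} at a space-time maximum or minimum of $\vp$ now shows that $|\vp|\leq C$, and therefore
\begin{equation}\label{phi}
\left|\dot{\vp}-\log\frac{\omega^n}{\theta_t^n}\right|\leq C.
\end{equation}

We claim that the two functions
$$u_1=\log\tr{\omega}{\theta_t},\qquad u_2=\log\frac{\omega^n}{\theta_t^n}$$
are bounded above on $X\times[0,\infty)$. We prove both bounds at once, by comparing with the corresponding functions for the flat metric of a chart.

Take the chart $P$ associated with some $(x,T)$, $T\geq 1$. Pull everything back to $\mathbb{D}\times[T-1,T]$, omitting $P^*$ from the notation. By \eqref{charts}, there is a constant $C_1\geq 1$ independent of $(x,T)$ such that
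\begin{equation}\label{charts2}
C_1^{-1}\omega_E\leq\theta_t\leq C_1\omega_E\quad\text{on }\mathbb{D}\times[T-1,T].
\end{equation}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\omega_E$, and put
$$w_1=\log\tr{\omega}{\omega_E}=\log\sum_i\lambda_i^{-1},\qquad w_2=\log\frac{\omega^n}{\omega_E^n}=\sum_i\log\lambda_i.$$
Then $|u_j-w_j|\leq b$, where $b=n\log C_1$. With $\Delta=\tr{\omega}{\ddbar}$, we have
\begin{equation}\label{heat1}
\heat w_j\leq 1,\quad j=1,2.
\end{equation}
Indeed, for $j=2$ the left hand side equals $-n$. For $j=1$ this is the parabolic Schwarz lemma with flat target: the function $h=\tr{\omega}{\omega_E}=\sum_a|\de\zeta_a|_\omega^2$ satisfies
$$\heat h=h-\sum_a|\nabla\de\zeta_a|_\omega^2,\qquad |\de h|_\omega^2\leq h\sum_a|\nabla\de\zeta_a|_\omega^2.$$
Also, by \eqref{phi} and \eqref{charts2},
\begin{equation}\label{heat2}
\heat\vp=\dot{\vp}-n+\tr{\omega}{\theta_t}\geq\sum_i\log\lambda_i+C_1^{-1}\sum_i\lambda_i^{-1}-C.
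\end{equation}

Now fix $j\in\{1,2\}$, and set $\beta=2b+1$ and $A=C_1(\beta+1)$. Given $T'>0$, let $M$ be the maximum of $u_j-A\vp$ on $X\times[0,T']$, attained at $(x,T)$. If $T\leq 1$, then $M\leq C$ by compactness. Otherwise, use the chart associated with this $(x,T)$, and consider
$$H=w_j-A\vp-\beta\left(|\zeta|^2+T-t\right)\quad\text{on }\mathbb{D}\times[T-1,T].$$
We have $H(0,T)\geq M-b$. On the other hand, where $|\zeta|=1$ or $t=T-1$ we have $H\leq M+b-\beta<M-b$. So $H$ attains its maximum at a point with $|\zeta|<1$ and $t>T-1$. At that point \eqref{heat1} and \eqref{heat2} give
\[\begin{split}
0\leq\heat H&\leq C-A\sum_i\log\lambda_i-\frac{A}{C_1}\sum_i\lambda_i^{-1}+\beta\sum_i\lambda_i^{-1}\\
&=C-\sum_i\left(\lambda_i^{-1}+A\log\lambda_i\right).
\end{split}\]
The function $\lambda^{-1}+A\log\lambda$ is bounded below on $(0,\infty)$ and tends to $+\infty$ at both ends. Hence $C^{-1}\leq\lambda_i\leq C$ for all $i$ at this point, and so $\max H\leq C$. It follows that $M\leq H(0,T)+b\leq C$. As $T'$ was arbitrary and $\vp$ is bounded, the claim is proved.

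The bound for $u_1$ says that the eigenvalues of $\omega$ with respect to $\theta_t$ are bounded away from zero, and the bound for $u_2$ says that their product is bounded. Thus $\omega\approx\theta_t$ on $X\times[0,\infty)$.

Finally, given any $x\in X$ and $T\geq 1$, take the associated chart $P$ and put
$$\eta(s)=(1+s)P^*\omega\big(T-1+\log(1+s)\big),\quad 0\leq s\leq e-1.$$
These metrics solve the unnormalized flow, and $\eta\approx\omega_E$ by \eqref{charts2}. Lemma \ref{interior} gives $|\Rm(\omega(T))|(x)\leq C$, so the flow is of type III.
\end{proof}

We turn to the construction of the charts. Let $\chi$ be a smooth real $(1,1)$-form on $X$, and write $n=m+r$, where $m$ or $r$ may be zero. A {\em periodic chart} for $\chi$ is a local biholomorphism $p:U\times\mathbb{C}^r\to X$, with $U\subset\mathbb{C}^m$ a ball, such that:
\begin{itemize}
\item[(a)] there are holomorphic maps $\tau_1,\dots,\tau_{2r}:U\to\mathbb{C}^r$, forming a real basis of $\mathbb{C}^r$ at each $y\in U$, with $p(y,z+\tau_j(y))=p(y,z)$;
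\item[(b)] $p^*\chi$ is the pullback of a K\"ahler metric on $U$.
\end{itemize}

\begin{lemma}\label{periodic}
If $\chi$ is cohomologous to $-\Ric(\omega_X)$ and the images of periodic charts for $\chi$ cover $X$, then the flow is of type III.
\end{lemma}

\begin{proof}
By (b), $\chi$ is semipositive of constant rank $m$, so we only have to verify \eqref{charts}. By compactness, $X$ is covered by finitely many sets $p(U'\times\mathbb{C}^r)$ with $U'\Subset U$. It suffices to treat one of them. Fix $U'\Subset U''\Subset U$.

Introduce real coordinates $\xi\in\mathbb{R}^{2r}$ by $z=\sum_j\xi_j\tau_j(y)$, and identify $(1,1)$-forms with the associated symmetric tensors. In the coordinates $(y,\xi)$, the metric $p^*\omega_X$ is $\mathbb{Z}^{2r}$-periodic in $\xi$. Hence $p^*\omega_X\approx|dy|^2+|d\xi|^2$ on $U''\times\mathbb{R}^{2r}$. Also $p^*\chi\approx|dy|^2$ there, so for all $T\geq 0$
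$$p^*(\chi+e^{-T}\omega_X)\approx|dy|^2+e^{-T}|d\xi|^2.$$
Given $x=p(y_0,\sum_ja_j\tau_j(y_0))$ with $y_0\in U'$ and $a\in\mathbb{R}^{2r}$, define
$$P(y,z)=p\Big(y,\ e^{T/2}z+\sum_ja_j\tau_j(y)\Big).$$
This is a local biholomorphism with $P(y_0,0)=x$. In the real coordinates it is the map $(y,\xi)\mapsto(y,e^{T/2}\xi+a)$ followed by $p$. Therefore, on $U''\times\{|z|<1\}$,
$$P^*(\chi+e^{-T}\omega_X)\approx|dy|^2+|d\xi|^2\approx|dy|^2+|dz|^2,$$
with constants independent of $a$ and $T$. Precomposing $P$ with $\zeta\mapsto(y_0,0)+\delta\zeta$, for a fixed small $\delta>0$, gives \eqref{charts}.
\end{proof}

Periodic charts come from the classical description of a family of tori by its periods, whose proof we recall.

\begin{lemma}\label{family}
Let $W$ be a K\"ahler manifold and $W\to U$ a proper holomorphic submersion onto a ball, whose central fiber is a torus of dimension $r$. After shrinking $U$, the family $W$ is isomorphic to the quotient of $U\times\mathbb{C}^r$ by the translations $z\mapsto z+\tau_j(y)$, for some $\tau_j$ as in {\rm (a)}.
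\end{lemma}

\begin{proof}
The fibers are K\"ahler with $b_1=2r$, so each has $h^{1,0}=r$. By Grauert's base change theorem, a basis of the holomorphic $1$-forms of the central fiber extends to holomorphic relative $1$-forms $\alpha_1,\dots,\alpha_r$. These are closed on each fiber. After shrinking $U$ they form a coframe of each fiber, and $W\to U$ has a holomorphic section.

The periods $\tau_j(y)$ of $(\alpha_1,\dots,\alpha_r)$ over a basis of $H_1(W,\mathbb{Z})$ are holomorphic in $y$, and form a real basis of $\mathbb{C}^r$. Integrating along the fibers from the section gives a proper local biholomorphism from $W$ to the stated quotient. This covering map is an isomorphism on the central fiber, hence an isomorphism.
\end{proof}

\section{Classification of the singularities}\label{class}

From now on $\chi=\frac{1}{\ell}\pi^*\omega_{FS}$, with $\omega_{FS}$ normalized so that $\chi$ is cohomologous to $-\Ric(\omega_X)$.

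\begin{proof}[Proof of Theorem \ref{main}]
{\bf The type IIb cases.} If $\kappa(X)<n$ and the smooth fibers are not finite quotients of tori, we apply Lemma \ref{chern}. This includes $\kappa(X)=0$, where the only fiber is $X$.

Suppose that $\kappa(X)=n$ and $K_X$ is not ample. Then $X$ is K\"ahler and Moishezon, hence projective \cite[Theorem 2.2.26]{MM}. The map $\pi$ is not finite, since otherwise $K_X^\ell=\pi^*\mathcal{O}(1)$ would be ample. So some fiber contains an irreducible curve $\Gamma$, and $K_X\cdot\Gamma=0$. Since $K_X$ is big, Kodaira's lemma \cite[Corollary 2.2.7]{La} says that a positive multiple of $K_X$ is linearly equivalent to $G+D$, with $G$ ample and $D$ effective. Then $D\cdot\Gamma=-G\cdot\Gamma<0$, and Proposition \ref{crit2} applies.

{\bf The type III cases.} In all three cases $B$ is smooth, $\pi$ is a submersion, and every fiber is a finite quotient of a torus. Here $B$ is a point if $\kappa(X)=0$, and the fibers are points if $K_X$ is ample. Moreover, $\chi$ is the pullback of a K\"ahler metric on $B$.

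Given $y\in B$, choose a finite unramified covering of $X_y$ by a torus. If $U$ is a small coordinate ball centered at $y$, then $\pi^{-1}(U)$ is diffeomorphic to $U\times X_y$, so the covering extends to a finite unramified covering $W\to\pi^{-1}(U)$. Give $W$ the pulled back K\"ahler structure. After shrinking $U$, Lemma \ref{family} yields a periodic chart
$$U\times\mathbb{C}^r\to W\to X$$
for $\chi$, whose image contains $X_y$. Lemma \ref{periodic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
By the canonical bundle formula \cite[V.12]{BHPV}, $K_X$ is semiample and the elliptic fibration is the Iitaka fibration $\pi:X\to B$, with $B$ a smooth curve. By Kodaira's classification \cite[V.7]{BHPV}, a singular fiber which is not a multiple of a smooth elliptic curve contains a rational curve. If there is such a fiber, the flow is of type IIb by Proposition \ref{crit2}.

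Suppose there is none, and consider a singular fiber of multiplicity $\mu$. For a suitable coordinate $u$ on $B$ centered at its image, there are a finite unramified covering $W\to\pi^{-1}(\{|u|<1\})$ and a proper submersion $W\to\{|y|<1\}$ with elliptic fibers, such that $u\circ\pi$ pulls back to $y^\mu$ \cite[Proposition 1.6.2]{FM}. We take the discs $\{|u|<1\}$ of different singular fibers to be disjoint.

Let $\rho$ be a cutoff function on the disc, equal to $1$ near $0$. The function $\rho(u)|u|^{2/\mu}$ pulls back to $\rho(y^\mu)|y|^2$ on $W$, so its pullback to $X$ is smooth. Let $\psi$ be the sum of these pullbacks over all the singular fibers, and put
$$\chi'=\chi+\ve\ddbar\psi.$$
Near $y=0$ we have $\chi'\geq\ve\sqrt{-1}dy\wedge d\overline{y}$ on $W$. Outside fixed small neighborhoods of the critical values, $\chi'$ is the pullback of a positive form on $B$ once $\ve>0$ is small. So Lemma \ref{family} provides a periodic chart for $\chi'$ around every fiber, singular or not. By Lemma \ref{periodic}, the flow is of type III.
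\end{proof}

\end{document}
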